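# HOLOMORPHIC EXTENSION FROM AN OPEN FAMILY OF COMPLEX LINES

Claude

*Autonomous unpublished manuscript*

> **Abstract.** Let $f$ be a continuous function on the boundary of a strictly convex domain in $\mathbf C^n$. Suppose $f$ extends holomorphically along every complex line of an open family, and the lines of the family cover the boundary. We show that $f$ extends holomorphically to the domain. We also determine exactly when the local version of this statement fails. Among strictly convex domains with real-analytic boundary, it fails only for complex ellipsoids.

Throughout, $D\subset\mathbf C^n$, $n\ge2$, is a bounded convex domain whose boundary contains no line segments. No smoothness of $\partial D$ is assumed. Let $\mathcal L$ be the manifold of complex lines that meet $D$. A function $f\in C(\partial D)$ *extends along* $\ell\in\mathcal L$ if $f|_{\ell\cap\partial D}$ has a continuous extension holomorphic in the section $\ell\cap D$. For $U\subset\mathcal L$, let $\Gamma(U)$ be the set of points of $\partial D$ that lie on lines of $U$. Our main result is

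**Theorem 1.** *Let $U\subset\mathcal L$ be an open set with $\Gamma(U)=\partial D$. If $f\in C(\partial D)$ extends along every line of $U$, then $f$ extends to a function continuous in $\bar D$ and holomorphic in $D$.*

Nothing is assumed about the shape or position of $U$. It may be a union of tiny disjoint balls in $\mathcal L$.

The covering condition is sharp. If a compact family does not cover $\partial D$, then its small neighborhoods miss the support of some bump function. Hence *all neighborhoods of a compact family of lines test holomorphic extension if and only if the family covers $\partial D$.* Even one curve cannot be left uncovered. On the unit sphere in $\mathbf C^2$, the function $z^2/\bar z$ extends along all lines $w=az+b$ with $|b|<1$, and these lines cover everything but the circle $z=0$ (cf. [GS2, G2]).

We deduce Theorem 1 from a local result. We say that $f$ *extends at* $x\in\partial D$ if, for some ball $B\ni x$, the function $f|_{B\cap\partial D}$ has a continuous extension holomorphic in $B\cap D$. A bounded convex domain $G\subset\mathbf C$ is a *quadrature domain of order $d$* if $\bar z|_{\partial G}$ is the boundary value of a meromorphic function $S$ with $d$ poles in $G$; see [AhS].

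**Theorem 2.** *Let $U\subset\mathcal L$ be open and connected, and let $f\in C(\partial D)$ extend along every line of $U$. Then*

(a) *$f$ extends at every point of $\Gamma(U)$, or*

(b) *$\Gamma(U)$ is a real-analytic hypersurface, and all sections $\ell\cap D$, $\ell\in U$, are quadrature domains.*

*Conversely, if all these sections are quadrature domains, then some $f\in C(\partial D)$ extends along all lines of a nonempty open set $U'\subset U$ and extends at no point of $\Gamma(U')$.*

If $\partial D$ is real-analytic, then (b) occurs only for complex ellipsoids (Theorem 9). For $n\ge3$, Theorem 1 also holds for noncharacteristic real hypersurfaces in $\mathcal L$ (Corollary 8). We do not know whether Theorem 1 holds for nonconvex domains.

The problem of describing the families of lines that test holomorphic extension is discussed in [GS1, A]. Agranovsky and Val'sky [AV] and Stout [S] used all lines. Agranovsky and Semenov [AS] used the lines that meet an open set, and Kytmanov and Myslivets [KM] those that meet a germ of a generic manifold. Globevnik and Stout [GS1, GS2] showed that the lines near a tangent line give the CR equations near the point of tangency, while on the ball the lines near a secant line do not. Open families of circles in the plane are studied in [G1].

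The closest earlier result is due to Dinh [D]. For $f\in C^1$ and $\partial D\in C^2$, he proved that sufficiently large generic families test extension if no section has an "almost real-analytic" boundary. This hypothesis excludes every real-analytic domain. For open families, Theorem 2 replaces it by the exact condition, and Theorem 1 removes it. The papers [D, NR, BTZ, G2] also treat families with empty interior, which Theorem 1 does not cover.

As in Tumanov [T], whose method goes back to Lewy [L], we assemble the one-variable extensions into a single CR function and show that certain Cauchy integrals are holomorphic across the lines. The idea that an exceptional function forces regularity of the sections is Dinh's. The use of analytic wave front sets to propagate the vanishing of a Radon transform comes from Boman and Quinto [BQ]; see also [GQ].

$$*\qquad*\qquad*$$

We use three facts about the analytic wave front set $WF$; see [H, Sections 8.4–8.6].

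(W1) A distribution is real-analytic where $WF$ is empty. The wave front set of a solution of a homogeneous linear equation with analytic coefficients lies in the characteristic set.

(W2) Let $\pi_1,\pi_2$ be real-analytic submersions defined on a manifold $Z$, with $\pi_2$ proper. Let $v$ be the integral of $u\circ\pi_1$ over the fibers of $\pi_2$ against a real-analytic density. If $\eta\in WF(v)$, then $\pi_2^*\eta=\pi_1^*\xi$ at some point of $Z$, for some $\xi\in WF(u)$.

(W3) If an open ball misses $\operatorname{supp}u$ and its boundary sphere meets $\operatorname{supp}u$ at $y$, then *both* conormals of the sphere at $y$ belong to $WF(u)$.

We write points as $x=(z,w)\in\mathbf C\times\mathbf C^{n-1}$ and lines as
$$\ell=\{w=az+b\},\qquad a,b\in\mathbf C^{n-1}.$$
These lines form a connected dense chart in $\mathcal L$. A linear change of coordinates puts any given line in this chart. We identify $\ell\cap D$ with the convex domain
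$$G_\ell=\{z:(z,az+b)\in D\},$$
which depends continuously on $\ell$. For $h\in C^\infty(\mathbf C)$ put
$$m_h(\ell)=\frac1{2\pi i}\int_{\partial G_\ell}f(z,az+b)\,h(z)\,dz .$$
Then $f$ extends along $\ell$ if and only if $m_h(\ell)=0$ for all holomorphic polynomials $h$.

The functions $m_h$ are continuous and satisfy the familiar relations
$$\partial_{a_j}m_h=\partial_{b_j}m_{zh}\tag{1}$$
in the sense of distributions. To see this, let $Ru(a,b)=\int u(z,az+b)\,dA(z)$, where $dA$ is area. The identity $\partial_{a_j}Ru=\partial_{b_j}R(zu)$ is clear for test functions $u$, and so holds for compactly supported $u\in L^1(\mathbf C^n)$. If $f$ is smooth on $\mathbf C^n$, Green's formula gives
$$\pi m_h=R\big(1_D\,\partial_{\bar z}(fh)\big)+\sum_k\bar a_k\,R\big(1_D\,h\,\partial_{\bar w_k}f\big).$$
This yields continuity and (1). The general case follows by uniform approximation, since the convex curves $\partial G_\ell$ have bounded length.

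From now on $U\subset\mathcal L$ is open and $f$ extends along its lines. Put
$$N=\{(x,\ell):\ \ell\in U,\ x\in\ell\cap D\},$$
and let $F(x,\ell)$ be the value at $x$ of the extension along $\ell$.

The function $F$ is jointly continuous up to the points with $x\in\partial D$. Indeed, let $P$ be a polynomial with $|F-P|<\epsilon$ on $\ell_0\cap\bar D$. For $\ell$ near $\ell_0$ the same inequality holds on $\ell\cap\partial D$, and hence on $\ell\cap\bar D$.

We use $(z,a,b)$ as coordinates on $N$. Then $\partial_{\bar z}F=0$. The vector fields
$$A_j=\partial_{a_j}-z\,\partial_{b_j},\qquad \bar A_j=\partial_{\bar a_j}-\bar z\,\partial_{\bar b_j}$$
differentiate with respect to the slope $a$ while $x$ stays fixed.

**Lemma 3.** *The function $F$ is real-analytic in $N$, and $A_jF=0$. The functions $\bar A_jF$ and $\bar A_j^2F$ tend to $0$ as $x\to\partial D$, locally uniformly in $\ell\in U$.*

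*Proof.* Let $\zeta\in G_\ell$, and let $h=1/(z-\zeta)$ near $\partial G_\ell$. Then $m_h=F(\zeta,\ell)$ and $m_{zh}=\zeta m_h+m_1=\zeta m_h$. So (1) gives $A_jF=0$.

Thus $F(x,\cdot)$ is antiholomorphic in the slope. As $x\to x_0\in\ell_0\cap\partial D$, it tends to the constant $f(x_0)$, uniformly for slopes near that of $\ell_0$. Cauchy's inequalities give the last assertion.

By (W1), a covector in $WF(F)$ at $(z,\ell)$ has the form $\operatorname{Re}(\eta_a\cdot da+\eta_b\cdot db)$ with $\eta_a=z\eta_b$. For small $r>0$,
$$F(z,\ell)=\frac1{2\pi}\int_0^{2\pi}F(z+re^{i\theta},\ell)\,d\theta .$$
By (W2), the same covector lies in $WF(F)$ at some point $(z+re^{i\theta},\ell)$. Then also $\eta_a=(z+re^{i\theta})\eta_b$, so the covector is zero. Hence $WF(F)$ is empty. The lemma is proved.

Call $\ell\in U$ *degenerate* if all $\bar A_jF$ vanish identically on its section. This does not depend on the chart. Since
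$$\bar A_jF=F_{\bar a_j}-\bar zF_{\bar b_j},$$
and $F_{\bar a_j}$, $F_{\bar b_j}$ are holomorphic in $z$, degeneracy means that $F_{\bar a}=F_{\bar b}=0$ on the section.

**Lemma 4.** *Let $U$ be connected. If $f$ extends at some point of $\Gamma(U)$, then all lines of $U$ are degenerate. If all lines of $U$ are degenerate, then $f$ extends at all points of $\Gamma(U)$. If $f$ extends at no point of $\Gamma(U)$, then every point of $\Gamma(U)$ lies on a nondegenerate line of $U$.*

*Proof.* Let $g$ be an extension of $f$ to $B\cap D$, where $B$ meets $\Gamma(U)$. If $\ell\in U$ meets $B\cap\partial D$, then $F=g$ on $\ell\cap B\cap D$ by boundary uniqueness. So $F(x,\ell)$ is independent of the slope on an open subset of $N$. Since $N$ is connected and $F$ is real-analytic, all lines are degenerate.

If all lines are degenerate, then $F$ is holomorphic in $(z,a,b)$. Fixing $a$, we get an extension $F(z,a,w-az)$ of $f$ at any point of $\Gamma(U)$.

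Finally, suppose all lines of $U$ through $x_0\in\Gamma(U)$ are degenerate. The line $\ell(x)$ through $x_0$ and $x$ depends holomorphically on $x$. So $F(x,\ell(x))$ is holomorphic wherever it is defined in $D$. It extends $f$ at the other boundary points of these lines. The lemma is proved.

On a nondegenerate line, some $\bar A_jF$ is a nonzero function $\alpha+\beta\bar z$, with $\alpha,\beta$ holomorphic, that vanishes on the boundary of the section. Formally, $-\alpha/\beta$ is an extension of $\bar z$. However, $\beta$ may be unbounded, and its zeros may accumulate at the boundary. The next lemma gives a way to control the quotient.

**Lemma 5.** *Let $G$ be a convex domain with $\bar G\subset\{|z|<\rho\}$. Let $H=\alpha+\beta\bar z\not\equiv0$, where $\alpha,\beta$ are holomorphic in $G$, and let $H\to0$ at $\partial G$. For $|p|=\rho$ put*
$$K_p(\zeta)=\frac1\pi\int_G\frac{H(z)}{(\bar z-\bar p)^3}\,\frac{dA(z)}{\zeta-z}.\tag{2}$$
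*Let $B$ be a disc that meets $\partial G$. Suppose that for every such $p$ the restriction of $K_p$ to $B\setminus\bar G$ continues holomorphically to $B$. Then $S=-\alpha/\beta$ is holomorphic in $B\cap G$, and $S(z)-\bar z\to0$ at $B\cap\partial G$.*

*Proof.* We have $\beta\not\equiv0$, since otherwise $H$ would be holomorphic and hence zero. Let $\delta=\delta(z)$ be the distance to $\partial G$. The value $\beta(z)$ is the mean of $\partial_{\bar z}H$ over the disc of radius $\delta/2$ about $z$. By Green's formula,
$$\beta=o(1/\delta).$$

Fix $p$. Let $u$ be the difference between $K_p$ and the holomorphic continuation in the hypothesis. Then $u$ is continuous in $B$ and vanishes on $B\setminus G$. Since the density in (2) is bounded,
$$|K_p(\zeta+e)+K_p(\zeta-e)-2K_p(\zeta)|\le C\int_{\mathbf C}\frac{|e|^2\,dA(z)}{|z|\,|z^2-e^2|}=C'|e|.$$
Apply this with $\zeta+e=z\in G$ and $\zeta$ a nearest point of $\partial G$. By convexity $\zeta-e\notin G$. Hence
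$$u=O(\delta)$$
near every point of $B\cap\partial G$.

Put $\tau=1/(\bar z-\bar p)$ and $\alpha_p=\alpha+\beta\bar p$. Then $\tau H=\alpha_p\tau+\beta$ and $\alpha_p=o(1/\delta)$. In $B\cap G$ we have $\partial_{\bar z}u=\alpha_p\tau^3+\beta\tau^2$. Therefore
$$\gamma=u+\beta\tau+\tfrac12\alpha_p\tau^2$$
is holomorphic there. Completing the square gives
$$\beta^2+2\alpha_p\gamma=(\tau H)^2+2\alpha_pu .$$
The left side is holomorphic, and the right side tends to $0$ at $B\cap\partial G$. Hence $\beta^2=-2\alpha_p\gamma$ in $B\cap G$. Since $\alpha_p=\beta(\bar p-S)$, we get $S\ne\bar p$ wherever $\beta\ne0$.

This holds for all $|p|=\rho$. So on the connected set $(B\cap G)\setminus\{\beta=0\}$, either $|S|>\rho$ everywhere or $|S|<\rho$ everywhere. Note that
$$H=\beta\,(\bar z-S).$$
In the first case $\beta\to0$ at $B\cap\partial G$, which is impossible. So $S$ is bounded and holomorphic in $B\cap G$.

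By Fatou's theorem, $S$ has nontangential limits almost everywhere on $B\cap\partial G$. Where the limit differs from $\bar z$, the function $\beta$ has nontangential limit $0$. By the Lusin–Privalov uniqueness theorem, such points form a set of length zero. Thus the bounded harmonic function $S-\bar z$ has zero boundary values almost everywhere on $B\cap\partial G$, and so it tends to $0$ there. The lemma is proved.

We now verify the hypothesis of Lemma 5. This is where strict convexity enters.

**Lemma 6.** *Let $\ell_0\in U$ be nondegenerate. Then the sections by the lines near $\ell_0$ are quadrature domains of bounded order, and $\partial D$ is real-analytic near $\ell_0\cap\partial D$.*

*Proof.* We may assume that $H=\bar A_1F$ is not identically zero on the section by $\ell_0$, and hence on all nearby sections. We have $H=\alpha+\beta\bar z$ with $\alpha=F_{\bar a_1}$ and $\beta=-F_{\bar b_1}$. Choose $\rho$ so that $|z|<\rho$ on $\bar D$. Define $K_p(\zeta,\ell)$ by (2) with $G=G_\ell$.

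We first show that
$$(\partial_{\bar a_1}-\bar p\,\partial_{\bar b_1})K_p(\zeta,\ell)=0\qquad\text{for }\zeta\notin\bar G_\ell .\tag{3}$$
Let $H_2=\bar A_1^2F$. From $[\partial_{\bar z},\bar A_1]=-\partial_{\bar b_1}$ we get $\partial_{\bar z}H_2=-2\partial_{\bar b_1}H$. Also
$$\partial_{\bar a_1}-\bar p\,\partial_{\bar b_1}=\bar A_1+(\bar z-\bar p)\partial_{\bar b_1}.$$
Hence in $N$,
$$(\partial_{\bar a_1}-\bar p\,\partial_{\bar b_1})\frac{H}{(\bar z-\bar p)^3}=-\frac12\,\partial_{\bar z}\frac{H_2}{(\bar z-\bar p)^2}.\tag{4}$$

Extend both fractions by zero to $z\notin G_\ell$. They remain continuous by Lemma 3, and (4) remains true in the sense of distributions. Indeed, multiply them by a cutoff function that vanishes within distance $\epsilon$ of $\partial D$ and equals $1$ beyond distance $2\epsilon$. Its gradient is $O(1/\epsilon)$ and is supported in a set of measure $O(\epsilon)$, locally in $\ell$. On that set $H$ and $H_2$ are $o(1)$, so the error tends to zero. Integrating (4) in $z$ against $1/(\zeta-z)$ gives (3).

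Next fix $x_0=(z_0,w_0)\in\ell_0\cap\partial D$. Let $\ell=(a,b)$ be near $\ell_0$, and let $|p|=\rho$. Let $\Pi$ be the complex 2-plane through $\ell$ parallel to the $w_1$-axis, with coordinates $(z,w_1)$. For $x\in\Pi$ near $x_0$, let $\ell_x$ be the line through $x$ and the point of $\ell$ with $z=p$. Its parameters are
$$(a+\mu e_1,\ b-p\mu e_1),\qquad \mu=\frac{w_1-a_1z-b_1}{z-p},\qquad e_1=(1,0,\dots,0).$$
By (3), $K_p$ is holomorphic in $\mu$. Therefore
$$k(x)=K_p(z,\ell_x)$$
is a holomorphic function of two variables on $(\Pi\cap V)\setminus\bar D$. Here $V$ is a neighborhood of $x_0$ that does not depend on $p$ or $\ell$.

Let $\Pi_0$ be the plane corresponding to $\ell_0$. By strict convexity, there are affine coordinates $(s_1,s_2)$ in the $(z,w_1)$-plane, centered at $x_0$, such that $\operatorname{Re}s_2<0$ on $(\Pi_0\cap\bar D)\setminus\{x_0\}$. Choose a small $r_1$ and then a smaller $r_2$ so that the bidisc $Q=\{|s_1|<r_1,\ |s_2|<r_2\}$ is relatively compact in $V$ and the compact set
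$$\{|s_1|=r_1,\ |s_2|\le r_2\}\ \cup\ \{|s_1|\le r_1,\ s_2=r_2/2\}$$
misses $\Pi_0\cap\bar D$. It then misses $\Pi\cap\bar D$ for all $\ell$ near $\ell_0$.

As in the proof of the Hartogs theorem, the Cauchy integral of $k$ over $|s_1|=r_1$ is holomorphic in $Q$ and equals $k$ near $s_2=r_2/2$. By convexity $Q\setminus\bar D$ is connected, so the integral continues $k$ to $Q$. Restricting to $\ell$, we see that $K_p(\cdot,\ell)$ continues from the exterior of $G_\ell$ to a disc centered at $z_0$. This disc does not depend on $p$ or $\ell$.

Cover $\partial G_{\ell_0}$ by finitely many such discs, and let $W$ be their union. By Lemma 5, for $\ell$ near $\ell_0$ the meromorphic function $S_\ell=-\alpha/\beta$ is holomorphic in $W\cap G_\ell$ and has boundary values $\bar z$. So $G_\ell$ is a quadrature domain.

It remains to bound the order and to prove analyticity. Let $\varphi$ map the unit disc conformally onto $G_{\ell_0}$. The formula
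$$\varphi(1/\bar t)=\overline{S_{\ell_0}(\varphi(t))}$$
continues $\varphi$ across the unit circle. Moreover $\varphi'\ne0$ on the circle, because a convex domain has no inward cusps. Choose $t_0<1$ so close to $1$ that $\varphi$ is univalent near $|t|\le1/t_0$ and $\varphi(\{t_0\le|t|\le1\})\subset W$. We can also arrange that $\beta(\cdot,\ell_0)\ne0$ on the curve $C=\varphi(\{|t|=t_0\})$.

For $\ell$ near $\ell_0$, the poles of $S_\ell$ lie inside $C$. Their number is at most the number of zeros of $\beta$ there, which is constant. This bounds the order.

The function $\sigma_\ell=\overline{S_\ell}$ is real-analytic in $(z,\ell)$ near $C\times\{\ell_0\}$. So for $\ell$ near $\ell_0$ it maps $C$ diffeomorphically, preserving orientation, onto a Jordan curve $C_\ell$ surrounding $\bar G_\ell$. It is the identity on $\partial G_\ell$. By the argument principle, $\sigma_\ell$ maps the ring between $C$ and $\partial G_\ell$ bijectively onto the ring between $\partial G_\ell$ and $C_\ell$.

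On the latter ring, $\overline{\sigma_\ell^{-1}}$ is holomorphic and equals $\bar z$ on $\partial G_\ell$. It therefore continues $S_\ell$ across $\partial G_\ell$. For $\zeta$ between $C$ and $C_\ell$, Cauchy's formula reads
$$S_\ell(\zeta)=\frac1{2\pi i}\int_C\left(\frac{\bar z\,d\sigma_\ell(z)}{\sigma_\ell(z)-\zeta}-\frac{S_\ell(z)\,dz}{z-\zeta}\right).$$
The right side is real-analytic in $(\zeta,\ell)$.

Now fix $a$ to be the slope of $\ell_0$, so that $(z,b)$ are coordinates in $\mathbf C^n$. Near $\ell_0\cap\partial D$, the real-analytic function $S_\ell(z)-\bar z$ vanishes on $\partial D$, and its $\bar z$-derivative is $-1$. So locally its real or imaginary part defines a nonsingular real-analytic hypersurface containing $\partial D$. Since $\partial D$ is a topological hypersurface, the two coincide. The lemma is proved.

*Proof of Theorem 2.* Suppose (a) fails. By Lemma 4, $f$ extends at no point of $\Gamma(U)$, and each such point lies on a nondegenerate line. By Lemma 6, $\Gamma(U)$ is real-analytic, and for some $d$ the sections by an open set of lines in $U$ are quadrature domains of order at most $d$.

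Put
$$M_k(\ell)=\frac1{2\pi i}\int_{\partial G_\ell}\bar z\,z^k\,dz .$$
For large $\zeta$,
$$\sum_k M_k\zeta^{-k-1}=\frac1\pi\int_{G_\ell}\frac{dA(z)}{\zeta-z}.$$
The domain $G_\ell$ is a quadrature domain of order at most $d$ exactly when this function is rational of degree at most $d$. It is then the sum of the principal parts of $S$. By Kronecker's theorem, an equivalent condition is
$$\operatorname{rank}\,\big(M_{j+k}(\ell)\big)_{j,k\ge0}\le d.\tag{5}$$
The lines of $U$ meet the real-analytic hypersurface $\Gamma(U)$ transversally, so the $M_k$ are real-analytic in $\ell$. By the identity theorem for the minors, (5) holds throughout $U$. This proves (b).

For the converse, note that (5) is a closed condition. By Baire's theorem the order is bounded on some open subset of $U$. Let it attain its maximum $d\ge1$ on that subset at $\ell_0$. On $G_{\ell_0}$ write $S=u_1/u_0$, where $u_0$ is a polynomial of degree $d$ whose zeros are the poles of $S$.

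Choose a polynomial $q$ such that $r_0=(qu_1-1)/u_0$ has no poles. Then $q\bar z-r_0=1/u_0$ on $\partial G_{\ell_0}$. Approximate $r_0$ uniformly by a polynomial $r$. For $\ell$ in a small neighborhood $U'$ of $\ell_0$, the function $g=q\bar z-r$ does not vanish on $\partial G_\ell$ and has winding number $-d$ there. Its meromorphic extension to $G_\ell$ has at most $d$ poles, and therefore no zeros. So any $f\in C(\partial D)$ equal to $1/g$ on $\Gamma(U')$ extends along the lines of $U'$.

Suppose this $f$ extended at a point of $\Gamma(U')$. Then $\bar z=(1/f+r)/q$, and hence $\operatorname{Re}z$, would extend at a nearby point. Near that point $D$ is filled by small sections of complex lines. By the maximum principle on these sections, the extension of $\operatorname{Re}z$ would be real, and hence constant. But no open piece of $\partial D$ lies in a hyperplane. Theorem 2 is proved.

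For Theorem 1 we must still deal with real-analytic boundaries. Here the covering condition is used through the following lemma.

**Lemma 7.** *Let $\partial D$ be real-analytic, and let $x\in\Gamma(U)$. Then $WF(f)$ contains no pair of opposite covectors at $x$.*

*Proof.* Let $\ell\in U$ pass through $x$. Let $v\in T_x\partial D$ be tangent to $\ell\cap\partial D$, oriented as the boundary of the section. We claim that $\xi(v)\ge0$ for all $\xi\in WF(f)$ at $x$.

Choose coordinates in which $x=0$ and $\ell$ is the $z$-axis. Near $0$, parametrize $\partial D$ by $z=Z(s,w)$. Here $s$ is real, $Z$ is real-analytic, and $\partial_s=v$ at $0$. The function $Z$ continues holomorphically in $s$ and takes small $s$ with $\operatorname{Im}s>0$ into the corresponding section. So $f(s,w)$ extends continuously to $\operatorname{Im}s\ge0$, holomorphically in $s$.

Write $y=(s,w)$, and let $\chi$ be a cutoff function equal to $1$ near $0$. By [Sj], $\xi\notin WF(f)$ at $0$ if
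$$\int\chi(y)f(y)\,e^{-i\lambda\,\xi'\cdot y-\lambda|y-y'|^2}\,dy=O(e^{-c\lambda}),\qquad\lambda\to+\infty,$$
for some $c>0$, uniformly for $(y',\xi')$ near $(0,\xi)$. Suppose $\xi(v)<0$. Replace $s$ by $s+i\epsilon\theta(y)$, where $\epsilon>0$ is small and $0\le\theta\le1$ is a cutoff function equal to $1$ near $0$ and supported where $\chi=1$. The real part of the exponent becomes
$$\lambda\big(\epsilon\theta\,\xi'(\partial_s)+\epsilon^2\theta^2-|y-y'|^2\big)\le-c\lambda .$$
This proves the claim.

Every $v'\in T_x\partial D$ close to $v$ is the positive tangent vector for the line $x+\mathbf Cv'$, and this line belongs to $U$. So if $\pm\xi\in WF(f)$, then $\xi$ vanishes on an open set of vectors, which is impossible. The lemma is proved.

*Proof of Theorem 1.* Let $E$ be the set of points at which $f$ extends. For each component $U'$ of $U$, the open set $\Gamma(U')$ either lies in $E$ or misses $E$, by Lemma 4. These sets cover the connected set $\partial D$. Hence $E=\partial D$ or $E=\emptyset$.

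If $E=\partial D$, the local extensions agree by boundary uniqueness. They define a holomorphic function in $D$ minus a compact convex subset, and the Hartogs theorem finishes the proof.

Suppose $E=\emptyset$. By Theorem 2, $\partial D$ is real-analytic. Consider the manifold
$$Z=\{(x,\ell):x\in\ell\cap\partial D\}$$
with its projections $\pi_1$ to $\partial D$ and $\pi_2$ to our chart in $\mathcal L$. Let $h$ be a polynomial. The function $m_h$ has the form described in (W2). So for $\eta\in WF(m_h)$ at $\ell$, there are $x\in\ell\cap\partial D$ and $\xi\in WF(f)$ at $x$ such that $\pi_2^*\eta=\pi_1^*\xi$ at $(x,\ell)$.

In particular, $\eta$ annihilates the tangent space $\{db=-z\,da\}$ to the set of lines through $x$. For two different points of $\ell$, these spaces span $T_\ell\mathcal L$. Hence $\eta$ determines $x$. It then determines $\xi$, because $\pi_1$ is a submersion. If $-\eta$ also belonged to $WF(m_h)$, we would get $\pm\xi\in WF(f)$ at the same point $x$. Since $x\in\Gamma(U)$, this contradicts Lemma 7.

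By (W3), the support of $m_h$ is therefore either empty or the whole connected chart. But $m_h=0$ on $U$, so $m_h\equiv0$. The chart was arbitrary, so $f$ extends along every line of $\mathcal L$.

Now apply Lemma 3 with $U=\mathcal L$. For $x\in D$, the function $F(x,\cdot)$ is antiholomorphic on the projective space of lines through $x$, and hence constant. So all lines are degenerate, and $E=\partial D$ by Lemma 4. This contradiction proves Theorem 1.

For $n\ge3$ the family can be made thinner. Let $X\subset\mathcal L$ be a $C^1$ real hypersurface with a local defining function $r(a,b)$. Call a line of $X$ *noncharacteristic* if the vectors $\partial r/\partial a$ and $\partial r/\partial b$ in $\mathbf C^{n-1}$ are linearly independent there.

**Corollary 8.** *Suppose the noncharacteristic lines of $X$ cover $\partial D$. If $f\in C(\partial D)$ extends along every line of $X$, then $f$ extends holomorphically to $D$.*

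*Proof.* Work near a noncharacteristic line $\ell_0$. Let $\psi_k$ equal $m_{z^k}$ on one side of $X$ and $0$ on the other. The continuous functions $m_{z^k}$ vanish on $X$. So (1) and the cutoff argument used for (4) give $\partial_{a_j}\psi_k=\partial_{b_j}\psi_{k+1}$. Hence
$$(\partial_{a_i}\partial_{b_j}-\partial_{a_j}\partial_{b_i})\psi_k=0 .$$
For some $i,j$, the hypersurface $X$ is noncharacteristic for this operator at $\ell_0$. By Holmgren's theorem, $\psi_k=0$ in a neighborhood of $\ell_0$ that depends only on the operator and on $X$. The same holds for the other side. So $f$ extends along all lines near $\ell_0$, and Theorem 1 applies. The corollary is proved.

Finally, we show that for a real-analytic boundary the local statement has only one exception. By a *complex ellipsoid* we mean the image of the ball under a complex affine map. Its sections are discs, so by Theorem 2 it is indeed an exception.

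**Theorem 9.** *Suppose $\partial D$ is real-analytic and $D$ is not a complex ellipsoid. Let $U\subset\mathcal L$ be any open set. If $f\in C(\partial D)$ extends along every line of $U$, then $f$ extends at every point of $\Gamma(U)$.*

*Proof.* Suppose not. By the proof of Theorem 2, condition (5) holds on an open set of lines for some $d$. The functions $M_k$ are now real-analytic on the whole chart. So all sections of $D$ are quadrature domains of order at most $d$.

Let $r$ be a defining function of $D$. The second fundamental form of $\partial D$ is positive definite on a nonempty open set $\Omega\subset\partial D$. Let $x\in\Omega$, and let $v\ne0$ be a complex tangent vector at $x$. Move the line $x+\mathbf Cv$ a distance $\epsilon^2$ along the inner normal, and dilate its section by the factor $1/\epsilon$. As $\epsilon\to0$, these domains converge to the ellipse
$$\Big\{\zeta:\ |\zeta|^2\sum r_{j\bar k}v_j\bar v_k+\operatorname{Re}\Big(\zeta^2\sum r_{jk}v_jv_k\Big)<|\nabla r|\Big\},$$
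where subscripts on $r$ denote complex derivatives at $x$.

Condition (5) passes to the limit, so this ellipse is a quadrature domain. For an ellipse other than a disc, the continuation of $\bar\zeta$ branches at the foci. Hence
$$\sum r_{jk}v_jv_k=0\tag{6}$$
for all complex tangent vectors $v$ at all points of $\Omega$.

By a theorem of Detraz and Trépreau [DT] (see also [B]), a connected smooth Levi-nondegenerate hypersurface satisfying (6) lies in a Hermitian quadric. This means that it lies in the zero set of a nonzero real polynomial
$$P(x)=\sum c_{jk}x_j\bar x_k+\operatorname{Re}\sum c_jx_j+c_0 .$$
By analyticity, $P$ vanishes on all of $\partial D$.

Take $y\in D$ with $P(y)\ne0$. On each complex line through $y$, the polynomial $P$ vanishes on a closed convex curve but not identically. So its Hermitian part does not vanish in the direction of that line. Thus $(c_{jk})$ is definite, and $D$ is a complex ellipsoid. This contradiction proves the theorem.
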